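\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\title{\bf On the Relativity of Acceleration for an Ensemble of Particles in Exact General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In the Einstein-Infeld-Hoffmann approximation, acceleration becomes relative to the universe only at a tuned density, where the approximation is no longer valid. We study the question with the exact Einstein equations, for a finite ensemble of particles with arbitrary shape, density and internal velocities, on maximal slices or their expanding de Sitter analogues. It is shown that the part of the inertia which refers to the frame at infinity is at most twice the total energy $M$. For dust at rest its average over directions is at most $M$. Both constants are optimal. It follows that the mean violation of the relativity of acceleration is at most $\sqrt2\,M/M_0$, where $M_0$ is the energy of the matter alone. Thus acceleration becomes relative in the mean as the ensemble approaches zero total energy, with no condition on the density parameter. On conformally flat slices we also obtain a lower bound, and find that the mean dragging by a finite ensemble is never perfect.
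\end{abstract}

\noindent{\bf Keywords:} Mach's principle; Linear frame dragging; Einstein-Infeld-Hoffmann formalism; Total energy

\section{Introduction}

Newton's second law contains an acceleration, so one has to say with respect to what it is taken. In practice the frames in which the law holds agree with the frame of distant matter. Mach's principle asks for a dynamical explanation of this agreement \cite{BP}.

Two quantitative forms of the principle are often used together. The first, going back to Sciama \cite{Sciama}, is the energy balance
\begin{equation}\label{balance}
c^2+\Phi=0~,
\end{equation}
which says that the gravitational energy of the universe cancels the energy of its matter. The second is the relativity of acceleration. If the universe as a whole has velocity $V$ and acceleration $a_u=dV/dt$, a particle with velocity $v_1$ should obey
\begin{equation}\label{mach}
p=m\,(v_1-V)~,\qquad F=m\,(a_1-a_u)~.
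\end{equation}

Ess\'en \cite{Essen1} summed the Einstein-Infeld-Hoffmann (EIH) Lagrangian \cite{EIH} over a homogeneous Hubble ball and found (\ref{mach}), with a rescaled mass, at the density parameter $\Omega=2$. Gogberashvili \cite{Gog}, whose model is built on (\ref{balance}), doubled the density in this sum and obtained $\Omega=1$. He then fixed the mass scale by taking $\Omega_M=2/11$. Ess\'en later recovered $\Omega=1$ by including the Lorentz factor of the Hubble flow \cite{Essen2}. Criteria of this type remain in use \cite{Uruena}. All of them apply a formula of first order in $G$ to a potential of order $c^2$.

Stronger fields have been treated in special geometries. Rotational dragging is well understood for slowly rotating shells and stars \cite{BC,Pareja}, and translational dragging has been computed for accelerated charged shells \cite{LBK99,PFH}. For first order perturbations of Friedmann models, the constraint equations express the motion of inertial frames as a screened average over the matter \cite{LKB95,BKL07,Schmid,Eingorn}. The nonlinear form of these equations is the basis of the thin sandwich approach \cite{Isenberg,York}. However, we know of no earlier estimate of translational dragging which assumes neither a symmetry nor small perturbations.

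In this paper we obtain such estimates, and they connect (\ref{balance}) with (\ref{mach}). We put $G=c=1$. In Section 2 we derive the exact momentum of a particle. It differs from a purely relative expression by a vector field $X_V$, which carries the influence of the frame at infinity. The same field defines a tensor $\cM$, the inertia of the whole ensemble with respect to that frame. In Section 3 we prove the optimal inequalities
\begin{equation}\label{main}
\cM(V,V)\le 2M\,|V|^2~,\qquad\qquad \tr\cM\le 3M\quad\mbox{(dust at rest)}~,
\end{equation}
where $M$ is the total (ADM) energy. There we also bound $\cM$ from below on conformally flat slices.

In Section 4 we deduce that the average of $|X_V|$ over the matter satisfies
\begin{equation}\label{slip}
\langle|X_V|\rangle\le\sqrt2\,\frac{M}{M_0}\,|V|~,
\end{equation}
where $M_0$ is the energy of the matter without its gravitational energy. If $\Phi$ is defined exactly by $M=M_0(1+\Phi)$, the right-hand side vanishes precisely under the balance (\ref{balance}). We finish with the homogeneous ball and with universes that are filled by matter.

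\section{Exact momentum of a particle in the ensemble}

Let us write the metric as
\begin{equation}
ds^2=-N^2dt^2+g_{ij}(dx^i-u^idt)(dx^j-u^jdt)~,
\end{equation}
so that $u$ is the velocity of the local frames which are at rest in a slice $t=const$. The extrinsic curvature of the slice has trace $K$ and traceless part $A_{ij}$. Until Section 4.3 we make the following assumptions.
\begin{itemize}
\item[(a)] The slice is smooth, connected, orientable and complete, without boundary, and has one asymptotically flat end. There $g_{ij}-\delta_{ij}=O(1/r)$, $A_{ij}=O(1/r^2)$, each derivative gains a power of $r$, and $N\to1$.
\item[(b)] $K=-3H$ is constant in space and time, and the cosmological constant is $\Lambda=3H^2$. For $H=0$ this is maximal slicing. For $H>0$ the ensemble lies in a flat expanding de Sitter universe, and the ADM mass $M$ of the slice is again its energy \cite{KT}.
\item[(c)] The matter is a smooth distribution of massive or massless particles, with any velocities, in a bounded region. Its energy density $\rho$ and the trace $S$ of its stress then obey $0\le S\le\rho$.
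\end{itemize}
We write $M_0=\int\rho$. Unless $d^3x$ is shown, integrals, norms and derivatives refer to $g_{ij}$.

The Hamiltonian constraint and the evolution equation for $K$ read
\begin{equation}\label{RN}
\cR=16\pi\rho+|A|^2~,\qquad \Delta N=\left[\,|A|^2+4\pi(\rho+S)\right]N~,
\end{equation}
where $\cR$ is the scalar curvature. The terms with $H$ and $\Lambda$ have cancelled in both. Hence $0<N\le1$, and the flux of $N$ at infinity defines a mass
\begin{equation}\label{MN}
M_N:=\frac1{4\pi}\oint\partial_nN\ \ge\ \int N\rho~.
\end{equation}

A particle with coordinate velocity $v_1$ has the Lagrangian $-m(N^2-|v_1-u|^2)^{1/2}$. Its momentum is
\begin{equation}\label{p}
p=\frac{\cE}{N}\,(v_1-u)~,
\end{equation}
where $\cE$ is its locally measured energy. So the momentum density of the ensemble is $J=\rho(v-u)/N$, with $v$ the mean velocity weighted by energy. Let $h_{ij}$ be the traceless part of $\partial_tg_{ij}$, and put
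\begin{equation}
(Lu)_{ij}=\nabla_iu_j+\nabla_ju_i-\tfrac23\,g_{ij}\dv u~.
\end{equation}
Then $A=-(Lu+h)/2N$, and the momentum constraint $\dv A=8\pi J$ takes the thin sandwich form \cite{York}:
\begin{equation}\label{P}
\cP u:=\frac{\rho\,u}{N}-\frac1{16\pi}\dv\frac{Lu}{N}=\frac{\rho\,v}{N}+\frac1{16\pi}\dv\frac hN~.
\end{equation}
No approximation has been made. The operator $\cP$ belongs to the quadratic functional
\begin{equation}\label{I}
I[X]=\int\frac1N\left(\rho\,|X|^2+\frac{|LX|^2}{32\pi}\right).
\end{equation}

Call $X$ admissible for a constant vector $V$ if $\nabla X$ is square integrable and $X-V\in L^6$ in the asymptotic region. For $V=0$ one has the standard estimate $\int|LX|^2\ge const\int|\nabla X|^2$, because no conformal Killing field vanishes at infinity \cite{CKV}. Therefore, for each $V$, the functional $I$ has a unique admissible minimizer $X_V$. It is linear in $V$ and solves $\cP X_V=0$. We define the {\it absolute inertia} of the ensemble as the quadratic form
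\begin{equation}\label{cM}
\cM(V,V):=I[X_V]=\min_{X\to V}I[X]~.
\end{equation}
Both $X_V$ and $\cM$ are fixed by the slicing and do not depend on the spatial coordinates.

To see their meaning, use coordinates which are carried along with the ensemble at velocity $V$ relative to infinity, so that $u\to-V$. Let $u_0$ be the solution of (\ref{P}) which vanishes at infinity. It is produced by the internal motions $v$ and by the change $h$ of the conformal geometry. By uniqueness $u=u_0-X_V$, and
\begin{equation}\label{pexact}
p=\frac{\cE}{N}\,\left(v_1-u_0+X_V\right),
\end{equation}
where $v_1$ is now the velocity relative to the ensemble. The velocity with respect to infinity enters explicitly only through $X_V$. In empty flat space $X_V=V$, whereas the Machian law (\ref{mach}) requires $X_V=0$ at the particles. Identifying the non-Machian part of a field with its boundary term is the idea of \cite{SWG}.

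For a rigid translation, $v=0$ and $h=0$, we have $A=LX_V/2N$. The ADM momentum $P$ is then found by partial integration:
\begin{equation}
P\cdot W=\frac1{8\pi}\oint A(W,n)=\cM(V,W)~.
\end{equation}
So $\cM$ is the ratio of the total momentum to the velocity.

These formulae contain the EIH result. To first order in the Newtonian potential $U$ we have $g_{ij}=(1+2U)\delta_{ij}$, $N=1-U$ and $h=0$. For $u\to0$, equation (\ref{P}) becomes $\Delta u+\frac13\nabla\dv u=-16\pi\rho v$. Solving it and using (\ref{p}), we find for slow particles
\begin{equation}\label{EIH}
p=m(1+3U)\,v_1-m\sum_b\frac{m_b}{2r_{1b}}\left[7v_b+n_{1b}(n_{1b}\cdot v_b)\right],
\end{equation}
where $n_{1b}$ is the unit vector between the particles. This is the starting point of \cite{Essen1,Gog}. At the center of a ball moving with velocity $V$ it gives $p=m(1+3U)v_1-\frac{11}3mUV$. The two coefficients agree at $U=3/2$, and this is the origin of the special values of $\Omega$.

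\section{Absolute inertia $\le$ twice the total energy}

In this section we prove (\ref{main}), show that its constants cannot be lowered, and give a converse estimate. By (\ref{cM}), any admissible field gives an upper bound on $\cM$. We construct a suitable one from the spinor used in the positive energy theorem.

\subsection{Spinor argument}

We need the following known result \cite{Witten}. On a slice obeying (a), with $\cR\ge0$ integrable, the Dirac equation of the metric $g_{ij}$ has a solution $\varphi$ which tends to a constant unit spinor. It does so at the rate $O(r^{-\tau})$, with $\nabla\varphi=O(r^{-1-\tau})$, for some $\tau>1/2$. Its square $f=|\varphi|^2$ satisfies
\begin{equation}\label{W}
\Delta f=2|\nabla\varphi|^2+\tfrac12\cR f~,\qquad \oint\partial_nf=8\pi M~.
\end{equation}
Related uses of this equation to control the geometry by the mass can be found in \cite{BF}.

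In a local orthonormal frame a spinor is a quaternion and a vector is an imaginary quaternion. Rotations of the frame act as $\varphi\to q\varphi$ and $Y\to qY\bar q$, with $|q|=1$. We normalize $\varphi\to1$ and take the trial field
\begin{equation}\label{Y}
Y_V=\varphi\,V\bar\varphi~,
\end{equation}
which is globally defined and admissible. Clearly $|Y_V|=f|V|$. The product rule gives $|\nabla Y_V|\le2|\varphi||\nabla\varphi||V|$, and $|LY_V|\le2|\nabla Y_V|$. Thus
\begin{equation}\label{LY}
|LY_V|^2\le16f\,|\nabla\varphi|^2|V|^2~.
\end{equation}

The lapse is brought in through the function $f^2/N$. Direct differentiation gives
\begin{equation}
\Delta\frac{f^2}N=\frac{2f}N\,\Delta f-\frac{f^2}{N^2}\,\Delta N+\frac2N\left|\nabla f-\frac fN\nabla N\right|^2 .
\end{equation}
When we insert (\ref{RN}) and (\ref{W}), the terms with $|A|^2$ cancel exactly. This is why no restriction on the internal motions is needed. We obtain
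\begin{equation}
\Delta\frac{f^2}N\ \ge\ \frac{4f}N\,|\nabla\varphi|^2+4\pi(3\rho-S)\frac{f^2}N~.
\end{equation}
Since $S\le\rho$, it follows from (\ref{LY}) that
\begin{equation}
|V|^2\,\Delta\frac{f^2}N\ \ge\ \frac{8\pi}N\left(\rho\,|Y_V|^2+\frac{|LY_V|^2}{32\pi}\right).
\end{equation}
Now integrate over the slice. As $\tau>1/2$, only linear terms contribute to the flux of $f^2/N$, which equals $16\pi M-4\pi M_N$. Hence
\begin{equation}\label{strong}
\cM(V,V)\le I[Y_V]\le\left(2M-\tfrac12M_N\right)|V|^2~.
\end{equation}
Because $M_N\ge0$, this proves the first inequality in (\ref{main}).

\subsection{Ensemble at rest}

Let now $A=0$ and $S=0$, i.e. the ensemble is dust which is momentarily at rest in the slice. This is the background about which the slow motion expansion is made. We show that $\tr\cM\le3M$.

First we compare the spinor with the lapse. Where $\varphi\ne0$, equation (\ref{W}) and the inequality $|\nabla f|^2\le4f|\nabla\varphi|^2$ give $\Delta|\varphi|\ge4\pi\rho|\varphi|$, while $\Delta N=4\pi\rho N$. So $|\varphi|-N$ is subharmonic on the set where it is positive, and it vanishes at infinity. By the maximum principle,
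\begin{equation}\label{fN}
f^{1/2}\le N~.
\end{equation}

Next we replace (\ref{LY}) by an identity for the three fields $Y_l=\varphi\,e_l\bar\varphi$, where $e_l$ are the imaginary units. Up to scale these form the triad studied by Nester \cite{Nester}. At a point where $\varphi\neq0$, rotate the frame so that $\varphi=f^{1/2}$, and write
\begin{equation}
\nabla_i\varphi=f^{1/2}\left(b_i+\omega_{ij}e_j\right).
\end{equation}
The Dirac equation $e_i\nabla_i\varphi=0$ says that $\omega_{ij}=s_{ij}-\frac12\epsilon_{ijk}b_k$, with $s_{ij}$ symmetric and traceless. Consequently
\begin{equation}
\nabla f=2fb~,\qquad|\nabla\varphi|^2=f\left(|s|^2+\tfrac32|b|^2\right).
\end{equation}
From (\ref{Y}) we get $\nabla_i(Y_V)_j=2f(b_iV_j+\epsilon_{jkl}\omega_{ik}V_l)$, and therefore
\begin{equation}
(LY_l)_{ij}=3f\left(b_i\delta_{jl}+b_j\delta_{il}-\tfrac23\delta_{ij}b_l\right)+2f\left(\epsilon_{jkl}s_{ik}+\epsilon_{ikl}s_{jk}\right).
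\end{equation}
Summed over $i,j,l$, the squares of the two brackets are $\frac{20}3|b|^2$ and $6|s|^2$. Their product sums to zero, since $s$ is symmetric. Thus
\begin{equation}\label{sum}
\sum_l|LY_l|^2=f^2\left(60|b|^2+24|s|^2\right)=24f|\nabla\varphi|^2+6|\nabla f|^2~.
\end{equation}
At the zeros of $\varphi$ the first and last expressions both vanish.

Using (\ref{fN}) and (\ref{sum}) in (\ref{I}), we find
\begin{equation}
\frac13\sum_lI[Y_l]\le\int\left(\rho f^{3/2}+\frac{f^{1/2}|\nabla\varphi|^2}{4\pi}+\frac{|\nabla f|^2}{16\pi f^{1/2}}\right).
\end{equation}
The function $f^{3/2}=|\varphi|^3$ is twice continuously differentiable, and by (\ref{W}) the integrand is exactly $\Delta f^{3/2}/12\pi$. The flux of $f^{3/2}$ is $12\pi M$. So the right-hand side equals $M$, which proves the second inequality in (\ref{main}).

\subsection{Conformally flat slices}

Suppose that $g_{ij}=\psi^4\delta_{ij}$ on $\mathbb R^3$, with $\psi\to1$ and with $A$ arbitrary. This covers all spherically symmetric balls, expanding or not, and the metric of the EIH approximation. We show that for every unit vector $e$
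\begin{equation}\label{lower}
\cM(e,e)\ge\frac{M_m}{13}~,\qquad M_m:=\int\frac\rho\psi~.
\end{equation}
Here $M_m$ is the share of the matter in the total energy. We shall see that $M_m\le M$, with equality when $A=0$.

In the rest of this subsection norms and derivatives are Euclidean, and $\Delta_0$, $L_0$ denote the flat operators. Put $\nu=\rho\psi^5$, so that $M_m=\int\nu\,d^3x$. The equation $\Delta_0\psi=-\cR\psi^5/8$ and (\ref{RN}) give
\begin{equation}\label{psi}
\psi(x)\ge1+\frac12\int\frac{\nu(y)\,d^3y}{|x-y|}~,\qquad M\ge M_m~,
\end{equation}
with equalities for $A=0$. Also $\Delta_0(N\psi)=\psi^5(\Delta N-\cR N/8)\ge0$ by (\ref{RN}), so that $N\psi\le1$. The functional (\ref{I}) becomes
\begin{equation}\label{Iflat}
I[X]=\int\left(\mu|X|^2+\frac{w\,|L_0X|^2}{32\pi}\right)d^3x~,\qquad\mu=\frac{\rho\psi^{10}}N~,\qquad w=\frac{\psi^6}N\ge\psi^7~.
\end{equation}

Consider the Bowen-York tensor \cite{BY},
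\begin{equation}
B_{ij}(x)=\frac3{2r^2}\left[e_in_j+e_jn_i-(\delta_{ij}-n_in_j)\,e\cdot n\right],\qquad n=\frac xr~.
\end{equation}
It is traceless, and satisfies $\partial_jB_{ij}=8\pi e_i\delta(x)$ and $|B|^2\le27/(2r^4)$. Let $Q$ be its convolution with $\nu$. For any admissible $X\to e$, partial integration against $X-e$ gives
\begin{equation}
M_m=\int\left(\nu\,e\cdot X+\frac{Q\cdot L_0X}{16\pi}\right)d^3x~.
\end{equation}
On the matter $\nu^2/\mu=\nu N\psi^{-5}\le\nu$. So the Cauchy-Schwarz inequality yields
\begin{equation}\label{dual}
M_m^2\le I[X]\left(M_m+\frac{27}{16\pi}\,Z\right),\qquad Z:=\int\psi^{-7}\left(\int\frac{\nu(y)\,d^3y}{|x-y|^2}\right)^2d^3x~.
\end{equation}

To estimate $Z$, write the square as an integral over pairs $y,y'$. By symmetry it is twice the integral over pairs with $|x-y'|\ge|x-y|$. Fix $y$, put $r=|x-y|$ and $\ell=|y-y'|$, and define
\begin{equation}
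\beta(r)=\int\frac{\nu(y')\,d^3y'}{r+\ell}~.
\end{equation}
Since $|x-y'|\le r+\ell$, we have $\psi(x)\ge1+\beta(r)/2$ by (\ref{psi}). Next average $|x-y'|^{-2}$, set to zero where $|x-y'|<r$, over the sphere $|x-y|=r$. The result is
\begin{equation}
\frac1{2r\ell}\,\ln\frac{r+\ell}{\max(r,\ell-r)}\ \le\ \frac{\frac94\ln3}{(r+\ell)^2}\ <\ \frac{5}{2(r+\ell)^2}~.
\end{equation}
Indeed, the left side multiplied by $(r+\ell)^2$ increases with $\ell/r$ up to $\ell=2r$ and decreases afterwards. The integral of $\nu(y')/(r+\ell)^2$ is $-\beta'(r)$, and so
\begin{equation}
Z\le20\pi\int\nu(y)\,d^3y\int_0^\infty\frac{-\beta'(r)\,dr}{(1+\beta/2)^7}\le\frac{20\pi}3\,M_m~.
\end{equation}
Then (\ref{dual}) gives $I[X]\ge4M_m/49$, which proves (\ref{lower}). We do not claim that this constant is optimal. For conformally flat dust at rest we now have
\begin{equation}\label{two}
\frac M{13}\le\cM(e,e)\le2M~.
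\end{equation}
Thus its absolute inertia tends to zero if and only if its total energy does.

\subsection{Optimality of the constants}

The constant 3 in (\ref{main}) is approached by dilute dust. Take a conformally flat ensemble at rest with $\rho\psi^6=\lambda\sigma$, where $\sigma$ is fixed and $\lambda\to0$. Then $M\le\lambda\int\sigma\,d^3x\le\int\mu\,d^3x$ and $\mu=O(\lambda)$. For fields $\xi$ vanishing at infinity, $\|L_0\xi\|_2^2\ge2\|\partial\xi\|_2^2$. From (\ref{Iflat}) and the Sobolev inequality we get
\begin{equation}
I[e+\xi]\ge\int\mu\,d^3x-2\|\mu\|_{6/5}\|\xi\|_6+\frac{\|\partial\xi\|_2^2}{16\pi}\ge M-O(\lambda^2)~.
\end{equation}
Since $M$ is of order $\lambda$, we conclude that $\tr\cM/M\to3$.

The constant 2 is approached by gravitational waves. Let $k_{ij}$ be a transverse traceless tensor with Schwartz components and $\partial_ek\neq0$. Take $\rho=0$, $A=0$ and $g_{ij}=\psi^4(\delta_{ij}+\lambda k_{ij})$, with $\psi$ fixed by $\cR=0$. Then $N=1$. For small $\lambda$ one has \cite{BD}
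\begin{equation}
\psi=1+O(\lambda^2)~,\qquad M=\frac{\lambda^2}{64\pi}\,\|\partial k\|_2^2+O(\lambda^3)~.
\end{equation}
The Lie derivative of $\delta+\lambda k$ along $e+\xi$ has the traceless part $\lambda\,\partial_ek+L_0\xi$, up to an error. By Hardy's inequality the $L^2$ norm of this error is at most $C\lambda(\lambda+\|L_0\xi\|_2)$, with $C$ independent of $\xi$. The two main terms are orthogonal, because $\partial_ek$ is transverse and traceless. Therefore
\begin{equation}
I[e+\xi]\ge\frac{1-O(\lambda)}{32\pi}\left(\lambda^2\|\partial_ek\|_2^2+\|L_0\xi\|_2^2\right)
\end{equation}
uniformly in $\xi$, and
\begin{equation}
\liminf_{\lambda\to0}\frac{\cM(e,e)}M\ge\frac{2\|\partial_ek\|_2^2}{\|\partial k\|_2^2}~.
\end{equation}
This is as close to 2 as we wish when the Fourier transform of $k$ is supported near $\pm e$. So our factor two comes from the gravitational field, and it is unrelated to the doubling of the density in \cite{Gog}.

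\section{Newton's second law and the energy balance}

We now return to the law of motion. When (\ref{pexact}) is differentiated in time, the absolute acceleration $a_u=dV/dt$ appears explicitly in a single term, $(\cE/N)X_{a_u}$. In Newtonian mechanics this term is $ma_u$, the inertial force of the accelerated frame, while according to (\ref{mach}) it should be absent. Since $X_V$ is linear in $V$, all the estimates below apply with $a_u$ in place of $V$. As is usual for dragging coefficients, velocities are referred to the time of distant clocks.

\subsection{General ensemble}

The Cauchy-Schwarz inequality, together with (\ref{MN}) and (\ref{strong}), gives
\begin{equation}
\left(\int\rho\,|X_V|\right)^2\le\int N\rho\,\int\frac{\rho\,|X_V|^2}N\le M_N\left(2M-\tfrac12M_N\right)|V|^2\le2M^2|V|^2~.
\end{equation}
With $\langle|X_V|\rangle=M_0^{-1}\int\rho|X_V|$ this is the announced estimate (\ref{slip}), valid for every ensemble obeying (a)--(c). In particular, for any $\eta>0$, the particles at which $|X_V|>\eta|V|$ carry at most the fraction $\sqrt2\,M/(\eta M_0)$ of the matter energy.

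So the balance (\ref{balance}) implies the relativity of acceleration, in the mean and with an explicit error. By the positive energy theorem $M>0$, and the balance can be reached only as a limit. The ball considered below shows that this limit can be approached.

\subsection{The dragging coefficient}

On a conformally flat slice we can use Cartesian coordinates, as in \cite{Essen1,Gog}, and the estimate becomes much stronger. Let the ensemble have the common velocity $V$ in coordinates at rest at infinity, with $h=0$. Then $u=V-X_V$, and the Cartesian components of the momentum are
\begin{equation}\label{pflat}
p=m_*\,(v_1-V+X_V)~,\qquad m_*=\frac{\cE\,\psi^4}N~.
\end{equation}
This is the exact counterpart of (\ref{EIH}). Internal motions only add the term $-m_*u_0$. The sum of the masses $m_*$ is $M_*=\int\mu\,d^3x$.

A constant vector $e$ is admissible and has $L_0e=0$. Moreover, $X_V$ is orthogonal to $e-X_e$ with respect to the form (\ref{Iflat}). Hence $\int\mu\,e\cdot X_V\,d^3x=\cM(V,e)$. For $V=e$, the mean value of $u\cdot e$ with the weights $m_*$ is therefore
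\begin{equation}
d=1-\frac{\cM(e,e)}{M_*}~.
\end{equation}
This is the mean dragging coefficient, and (\ref{mach}) requires $d=1$.

The field $X=e$ has $I[e]=M_*$, and it is not the minimizer because $\cP e\ne0$. So $d>0$. From $N\psi\le1$ and H\"older's inequality we obtain
\begin{equation}
M_*\ge\int\rho\,\psi^5\ge\frac{M_0^6}{M_m^5}\ge\frac{M_0^6}{M^5}~.
\end{equation}
Combining this with (\ref{main}) and (\ref{lower}), we arrive at
\begin{equation}\label{d}
0<\frac{M_m}{13M_*}\ \le\ 1-d\ \le\ \frac{2M}{M_*}\ \le\ 2\left(\frac M{M_0}\right)^6 .
\end{equation}
For dust at rest, the factor 2 can be dropped after averaging over the direction $e$.

Thus $0<d<1$ for every such ensemble. In contrast, the ratio of the coefficients in (\ref{EIH}), averaged over a ball, is $11\bar U/(3+9\bar U)$, where $\bar U$ is the mean potential. It passes through 1 and tends to $11/9$. This crossing is an effect of the truncation at first order in $G$.

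As an example take a homogeneous dust ball at maximal expansion, with $H=0$. It is a cap of opening angle $\chi$ in a three-sphere of radius $a$, joined to a Schwarzschild exterior. The jump of $\rho$ is harmless, since here $\varphi=\psi^{-2}$ and the proofs use only two weak derivatives of $\psi$ and $N$. We have $\rho=3/(8\pi a^2)$, the areal radius $R=a\sin\chi$, and
\begin{equation}
\frac{2M}R=\sin^2\chi~,\qquad\frac M{M_0}=\frac{4\sin^3\chi}{3(2\chi-\sin2\chi)}~.
\end{equation}
By symmetry $\cM$ is isotropic, so $1-d\le(M/M_0)^6$. The relation $c^2=2GM/R$ adopted in \cite{Gog} corresponds to $\chi=\pi/2$, where
\begin{equation}
0<1-d\le\left(\frac4{3\pi}\right)^6<0.006~.
\end{equation}
The mean dragging then exceeds $99.4\%$, but it is not perfect. As the ball closes, $\chi\to\pi$, we have $M/M_0\to0$ and $d\to1$.

\subsection{Universe filled by matter}

Finally, let the matter have no edge. Equation (\ref{P}) holds on any complete slice with spatially constant $K$, for any positive lapse and any $\Lambda$. Two solutions with the same coefficients and sources differ by a field $X$ with $\cP X=0$. We estimate it by Agmon's method \cite{Agmon}.

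Multiply the equation by $\zeta^2X$, where $\zeta$ is a Lipschitz function of compact support, and integrate:
\begin{equation}
\int\frac{\zeta^2}N\left(\rho|X|^2+\frac{|LX|^2}{32\pi}\right)=-\frac1{8\pi}\int\frac\zeta N\,LX(X,\nabla\zeta)~.
\end{equation}
As $LX$ is traceless, $|LX(X,\nabla\zeta)|\le\sqrt{2/3}\,|LX||X||\nabla\zeta|$. Completing the square in $|LX|$ gives
\begin{equation}\label{agmon}
12\pi\int\frac{\rho\,\zeta^2|X|^2}N\le\int\frac{|\nabla\zeta|^2|X|^2}N~.
\end{equation}
In a closed universe we take $\zeta=1$ and find $X=0$ on the matter, as expected from \cite{Isenberg,LKB95}.

In an open universe suppose that $12\pi\rho\ge\kappa^2>0$ outside a geodesic ball $D_r$ of radius $r$. Let $\zeta=1$ on this ball. Let it fall off exponentially at the rate $\kappa$ over a further distance $\ell$, and then linearly to zero over the distance $1/\kappa$. In the exponential region the left integrand of (\ref{agmon}) dominates the right one, and so
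\begin{equation}
12\pi\int_{D_r}\frac{\rho|X|^2}N\le\kappa^2e^{-2\kappa\ell}\int_{D_{r+\ell+1/\kappa}}\frac{|X|^2}N~.
\end{equation}
If $1/N$ is bounded and volumes grow subexponentially, every bounded $X$ therefore vanishes on the matter. No freedom at infinity is left there, however large the inhomogeneities are.

In the flat Friedmann model $\kappa^2=\frac92\Omega_MH^2$, which is the screening scale known from linear theory \cite{Eingorn}. For $v=V$ and $h=0$ the only bounded solution of (\ref{P}) is then $u=V$. This gives (\ref{mach}) for every $\Omega_M>0$, without a cutoff at the Hubble radius and without a modified density.

\section{Conclusions}

We have replaced the EIH argument for the relativity of acceleration by estimates which hold to all orders in $G$ and require no symmetry. The absolute inertia of a finite ensemble is at most twice its total energy. For dust at rest its average over directions is at most the total energy. Both constants are optimal. The mean influence of the frame at infinity on the particles is bounded by $\sqrt2\,M/M_0$. On conformally flat slices the mean dragging coefficient differs from unity by at most $2(M/M_0)^6$, and never reaches it. Hence the energy balance is sufficient for the Machian form of Newton's second law, and no special value of $\Omega$ is involved. The results for finite ensembles concern translations, averages over the matter, and the slicing specified in Section 2. Pointwise bounds and rotations are not treated here.

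\end{document}
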